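\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oph}{\overline{\phi}}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title{$\R$-trees, free groups, and the rigidity of length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestovski\u\i\ and Plaut represented each length space $X$ as the quotient of an $\R$-tree by a free isometric action of a locally free group $\Gamma(X)$. We show that a free group can be used instead, with a complete tree when $X$ is complete. In particular, all complete separable length spaces are quotients of one tree, $A_{\mathfrak c}$, by one free group. Either existence or uniqueness of lifts of rectifiable paths can be retained, and both can be retained exactly when $X$ is a local $\R$-tree. The group $\Gamma(X)$ is, in contrast, rigid: for arbitrary length spaces, every homomorphism $\Gamma(X)\to\Gamma(Y)$ is induced by a locally Lipschitz map. Hence the abstract group $\Gamma(X)$ determines the homotopy type of $X$, and it determines a Riemannian manifold of dimension at least $2$ up to locally bi-Lipschitz homeomorphism. This answers two questions of Berestovski\u\i\ and Plaut.

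MSC Classification: 20E08; 20E05, 20F65, 53C23, 54F50, 57M07
\end{abstract}

\keywords{length space, $\R$-tree, free group, submetry, URL-map, Lipschitz map, Hawaiian earring}
\maketitle

\section{Introduction and Main Results}

In a \textit{length space} the distance between two points is the infimum of the lengths of the paths between them, and in a \textit{geodesic space} this infimum is attained. Our length spaces have more than one point. An $\R$\textit{-tree} is a geodesic space in which two points are joined by only one arc. A surjection $\pi:T\to X$ is a \textit{metric quotient} if $d(x,y)$ always equals the Hausdorff distance between the fibers over $x$ and $y$. It is a \textit{weak submetry} (resp.\ \textit{submetry}) if it takes each open (resp.\ closed) ball onto the ball of equal radius about the image of the center. It is an \textit{arcwise isometry} if it preserves the lengths of paths, and it is \textit{light} if its fibers are totally disconnected. For a cardinal $\mu\geq2$, $A_\mu$ denotes the complete $\R$-tree having valency $\mu$ at every point, which is unique up to isometry (\cite{MNO}).

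The main theorem of Berestovski\u\i\ and Plaut (\cite[Theorem 1]{BP}) presents any length space $X$ as the metric quotient $\oph:\oX\to X$ of its \textit{covering $\R$-tree} by a free isometric action of a group $\Gamma(X)$. This group is \textit{locally free}, meaning that its finitely generated subgroups are free. It is not free for their principal examples, among them the complete Riemannian manifolds of dimension at least $2$ (\cite[Theorem 10]{BP}). Our first result removes the word ``locally''.

\begin{theorem}\label{main}
Let $X$ be a length space. There is a free isometric action of a free group $F$ on an $\R$-tree $T$ with metric quotient $X$, and $T$ is complete if $X$ is. The quotient map $\pi:T\to X$ is light, an arcwise isometry and a weak submetry, and it is a submetry if $X$ is geodesic. In addition, either one of the following can be required.
\begin{enumerate}
\item $T\subset\oX$, $F\subset\Gamma(X)$ and $\pi=\oph|_T$. Given a point over its initial point, a rectifiable path in $X$ has at most one lift starting there, and a rectifiable arc has exactly one.
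\item Every rectifiable path in $X$ has a lift starting at any given point over its initial point. The rank of $F$ and the valency of every point of $T$ equal $\mu=|X|^{\aleph_0}$. Thus $T=A_\mu$ if $X$ is complete.
\end{enumerate}
\end{theorem}

Call $x\in X$ \textit{wild} if no closed ball of positive radius about $x$ is an $\R$-tree, and let $X^w$ be the set of wild points. If $X^w$ is empty, $X$ is a \textit{local $\R$-tree}. At the other extreme, $X^w=X$ for Riemannian manifolds of dimension at least $2$, the Sierpi\'nski carpet and gasket, and the Menger sponge. Put $\mathfrak c=2^{\aleph_0}$.

\begin{corollary}\label{sep}
Every complete separable length space $X$ is the metric quotient of $A_{\mathfrak c}$ by a free isometric action of the free group of rank $\mathfrak c$. Unless $X$ is a local $\R$-tree, no group of smaller cardinality acts freely and isometrically on a complete $\R$-tree with metric quotient $X$.
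\end{corollary}

The later work known to us uses the theorem of \cite{BP} in its locally free form. Brazas, Conner, Fabel and Kent (\cite{BCFK}) show that when \textit{all} paths lift uniquely to the tree, the quotient contains no disc. Azuelos (\cite{Az}), following Casals-Ruiz, Hagen and Kazachkov (\cite{CHK}), constructs many groups acting freely and transitively on $A_{\mathfrak c}$. The nearest precedent for Theorem \ref{main} is the theorem of Cannon--Conner and Eda (\cite{CC}, \cite{E1}) that the scattered words form a free subgroup of the fundamental group of the Hawaiian earring. Our proof rests on a freeness criterion for arbitrary free actions on $\R$-trees, Theorem \ref{crit}, whose countability hypothesis plays the part of scatteredness. The criterion also shows that the reduced piecewise $C^1$ loops in a Riemannian manifold form a free group (Corollary \ref{smooth}), which settles the question with which \cite{BP} ends.

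An arcwise isometry for which lifts of rectifiable paths both exist and are unique is called a \textit{URL-map} in \cite{BP}, and $\oph$ is an example. Each alternative in Theorem \ref{main} keeps half of this property. In general one cannot keep both halves.

\begin{theorem}\label{sharp}
For a length space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is a local $\R$-tree.
\item $\Gamma(X)$ is free.
\item $X$ is the metric quotient of an $\R$-tree by a free isometric action of a free group, and the quotient map is a URL-map.
\end{enumerate}
\end{theorem}

The group in Corollary \ref{sep} carries no information about $X$. The group forced by unique lifting carries a great deal. Question 37 of \cite{BP} asks when $\Gamma(X)$ and $\Gamma(Y)$ are isomorphic, and we answer it by finding all homomorphisms between these groups. The elements of $\Gamma(X)$ are the rectifiable loops without backtracking at a basepoint $\ast$. We write $[c]$ for the result of deleting all backtracking from a rectifiable path $c$, and $\star$ for concatenation followed by this deletion (see Section \ref{cover}).

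\begin{theorem}\label{hom}
Let $X$ and $Y$ be length spaces and $\theta:\Gamma(X)\to\Gamma(Y)$ any homomorphism. Then there are a locally Lipschitz map $f:X\to Y$ and a path $k\in\oY$ from $\ast$ to $f(\ast)$ such that
\begin{equation}\label{induced}
\theta(g)=k\star[f\circ g]\star k^{-1}\quad\text{for all }g\in\Gamma(X).
\end{equation}
\end{theorem}

Conversely, (\ref{induced}) defines a homomorphism for any such $f$ and $k$. Call a homotopy $h:X\times[0,1]\to X$ \textit{thin} if, for every Lipschitz path $c$ in $X$, the map $(s,t)\mapsto h(c(s),t)$ factors through an $\R$-tree by Lipschitz maps.

\begin{theorem}\label{iso}
Let $X$ and $Y$ be length spaces.
\begin{enumerate}
\item $\Gamma(X)\cong\Gamma(Y)$ if and only if there are locally Lipschitz maps $f:X\to Y$ and $f':Y\to X$ such that $f'f$ and $ff'$ are thinly homotopic to the identity maps. In that case $X^w$ and $Y^w$ are locally bi-Lipschitz homeomorphic.
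\item If $X^w=X$ and $Y^w=Y$, then $\Gamma(X)\cong\Gamma(Y)$ if and only if $X$ and $Y$ are locally bi-Lipschitz homeomorphic.
\item If $X^w=X$, then $\Out(\Gamma(X))$ is isomorphic to the group of locally bi-Lipschitz homeomorphisms of $X$.
\end{enumerate}
\end{theorem}

These two theorems are modeled on results of Eda (\cite{E2}, \cite{E3}) for one-dimensional Peano continua, extended to planar ones by Conner and Kent (\cite{CK}, \cite{K1}, \cite{K2}). For those spaces, homomorphisms of fundamental groups are induced by continuous maps, and $\pi_1$ determines the homotopy type. For $\Gamma(X)$ we need no assumption on dimension, compactness, separability or completeness, and we recover Lipschitz structure as well as topology.

The proof of Theorem \ref{hom} adapts two known ideas. One is the use of infinite nested systems of equations, due to Higman and Dudley (\cite{Hi}, \cite{Du}). The other is the point-by-point extension of Lipschitz maps of Aronszajn and Panitchpakdi (\cite{AP}). We use it to pass from bounds on translation lengths to equivariant Lipschitz maps; for finite metric graphs this passage is a theorem of White and Francaviglia--Martino (\cite{FM}).

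\section{The covering $\R$-tree}\label{cover}

All actions on $\R$-trees are isometric. We write $d$ for every metric unless confusion is possible, $L(c)$ for length, and $B(x,r)$ for an open ball. A \textit{segment} $[p,q]$ in an $\R$-tree may be a single point.

A $\rho$\textit{-path} is a rectifiable path, parameterized by arclength, none of whose nontrivial subloops is null-homotopic in the image of the path. We use the following results of \cite{BP} (Theorems 1 and 5 with their proofs, and Propositions 18 and 19).

\begin{enumerate}
\item[(C1)] Up to reparameterization, a rectifiable path $c$ is path homotopic within its image to exactly one $\rho$-path $[c]$, and $L([c])\leq L(c)$. The $\rho$-paths form a groupoid under $c_1\star c_2=[c_1\ast c_2]$.
\item[(C2)] The set $\oX$ of $\rho$-paths starting at $\ast$, with $d(c_1,c_2)=L(c_1^{-1}\star c_2)$, is an $\R$-tree, complete if $X$ is. The group $\Gamma(X)$ of $\rho$-loops at $\ast$ is locally free and acts freely on $\oX$ by $gc=g\star c$. The orbits are the fibers of the endpoint map $\oph$, which is a light weak submetry and a metric quotient.
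\item[(C3)] $\oph$ is a URL-map, and the lift of $c$ starting at $p$ ends at $p\star[c]$. Any URL-map from an $\R$-tree onto $X$ is the composition of $\oph$ with an isometry onto $\oX$.
\end{enumerate}

Uniqueness in (C1) gives $[c_1\ast c_2]=[c_1]\star[c_2]$, and $[f\circ[c]]=[f\circ c]$ for locally Lipschitz $f$. Put $|g|_p=d(p,gp)$. For $p\in\oX$, the map $\ell\mapsto g=p\star\ell\star p^{-1}$ identifies the group of $\rho$-loops at $\oph(p)$ with $\Gamma(X)$, and $L(\ell)=|g|_p$.

\begin{lemma}\label{wild}
Let $\pi:T\to X$ be the metric quotient of an $\R$-tree by a free action of $G$, let $p\in T$, and put $\varepsilon=\inf_{g\neq1}|g|_p$. If $\varepsilon>0$, then $\pi$ is injective near $p$ and $\pi(p)$ is not wild. If $\varepsilon=0$ and the action is that of $\Gamma(X)$ on $\oX$, then $\pi(p)$ is wild.
\end{lemma}

\begin{proof}
For $q,q'\in B(p,\varepsilon/4)$ and $g\neq1$ we have $d(q,gq')>\varepsilon/2>d(q,q')$. So $\pi$ maps $B(p,\varepsilon/4)$ isometrically onto $B(\pi(p),\varepsilon/4)$, which proves the first claim. A loop in an $\R$-tree is null-homotopic in its image. Hence there are no short nontrivial $\rho$-loops at a point that is not wild, which proves the second.
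\end{proof}

The next lemma does not require $X$ to be complete.

\begin{lemma}\label{solve}
Fix $p\in\oX$. For $n\geq1$ let $V_n(z)$ be a product, in some order, of $m_n\geq1$ copies of $z$ and finitely many coefficients $g\in\Gamma(X)$, whose values $|g|_p$ have sum $\lambda_n$. If $\Lambda=\sum_n m_1\cdots m_{n-1}\lambda_n<\infty$, then there are $w_n\in\Gamma(X)$ with $w_n=V_n(w_{n+1})$ and $|w_n|_p\leq\Lambda$ for all $n$.
\end{lemma}

\begin{proof}
Regard the coefficients as $\rho$-loops at $x=\oph(p)$. Put
\[
\Lambda_n=\lambda_n+m_n\lambda_{n+1}+m_nm_{n+1}\lambda_{n+2}+\cdots,
\]
so that $\Lambda_n=\lambda_n+m_n\Lambda_{n+1}\leq\Lambda$. Define $1$-Lipschitz loops $u_n^N:[0,\Lambda_n]\to X$ for $n\leq N$ as follows. The loop $u_N^N$ is constant at $x$. For $n<N$, $u_n^N$ is the concatenation, in the order given by $V_n$, of the coefficients and $m_n$ copies of $u_{n+1}^N$.

Passing from $N$ to $N+1$ alters $u_n^N$ only on the copies of $u_N^N$. So $u_n^{N+1}(t)=u_n^N(t)$ whenever $u_n^N(t)\neq x$, and $u_n^N(t)$ is eventually independent of $N$. The pointwise limit $u_n$ is a $1$-Lipschitz loop, and it is the concatenation of the coefficients and copies of $u_{n+1}$ given by $V_n$. Take $w_n=[u_n]$.
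\end{proof}

\section{Free groups}

\begin{definition}
Let $G$ act freely on an $\R$-tree. A segment $\sigma$ is simple if $\sigma\cap g\sigma$ has at most one point for every $g\neq1$.
\end{definition}

\begin{theorem}\label{crit}
Let $G$ act freely on an $\R$-tree $T$. If every segment of $T$ is a countable union of simple segments, then $G$ is a free group.
\end{theorem}

\begin{proof}
Consider the $G$-invariant simplicial graphs with vertex set $T$ that have no cycles and in which the vertex set of each component is convex in $T$. The graph without edges is one of them, and so is the union of any chain of them. By Zorn's Lemma there is a maximal one, $\mathcal E$. Call the vertex sets of its components \textit{blocks}. The group $G$ acts freely on the vertices of $\mathcal E$. It inverts no edge, since an isometry exchanging two points of $T$ fixes their midpoint. A group acting in this way on a simplicial tree is free (\cite[I.3.3]{Se}), so it suffices to show that there is only one block.

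\textit{Step 1. Let $\mathcal S$ be a family of at least two blocks with convex union. Then for some $n\geq2$ there are distinct blocks $B_1,\dots,B_n$ and distinct $g_1,\dots,g_n\in G$ with}
\begin{equation}\label{cycle}
B_i,B_{i+1}\in g_i\mathcal S\qquad(1\leq i\leq n,\ B_{n+1}=B_1).
\end{equation}
Form the bipartite graph whose vertices are the elements of $G$ and the blocks, with $g$ joined to each member of $g\mathcal S$. We must show that it has a cycle. Suppose it has none. Fix $B_0\in\mathcal S$ and contract all the edges joining $g$ to $gB_0$. The result is a forest whose vertices are the blocks, with one edge from $gB_0$ to $gB$ for each pair $(g,B)\in G\times(\mathcal S\setminus\{B_0\})$. Choose a point $p_B$ in each $B\in\mathcal S$, and for each such pair add to $\mathcal E$ an edge from $gp_{B_0}$ to $gp_B$. The new graph is $G$-invariant. It has no cycle, because contracting the components of $\mathcal E$ turns it into the forest just described. Each of its components is a union of blocks and of translates of $\bigcup\mathcal S$, any two of which are linked by a finite chain of overlapping ones, and so it is convex. This contradicts maximality.

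\textit{Step 2. The union of two distinct blocks $A,B$ is never convex.} Otherwise apply Step 1 to $\mathcal S=\{A,B\}$. The closures of $A$ and $B$ meet, since $A\cup B$ is connected. They meet in a single point, since the open segment between two common points would lie in $A\cap B$. If $n=2$ in (\ref{cycle}), then $g_1^{-1}g_2\neq1$ preserves $\mathcal S$ and so fixes this point, which is impossible. If $n\geq3$, choose one point in each of $B_1,B_2,B_n$. Their median lies in each of the convex sets $B_1\cup B_2$, $B_1\cup B_n$ and $B_2\cup\dots\cup B_n$. But these sets have no common point.

It follows that blocks are closed, for if the closure of $A$ met another block $B$, then $A\cup B$ would be convex. By Sierpi\'nski's Theorem (\cite[6.1.27]{En}), a segment has no partition into countably many, and at least two, nonempty closed sets. Therefore
\begin{equation}\label{one}
\text{a segment meeting only countably many blocks lies in one block.}
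\end{equation}

\textit{Step 3. Every simple segment $\sigma$ lies in one block.} Otherwise apply Step 1 to the family of blocks meeting $\sigma$. Then $g_i\sigma$ meets $B_i$ and $B_{i+1}$. Let $\tau\subset g_n\sigma$ be a segment from a point of $B_n$ to a point of $B_1$. It lies in the convex set
\[
B_1\cup g_1\sigma\cup B_2\cup\dots\cup g_{n-1}\sigma\cup B_n,
\]
and for $i<n$ it has at most one point in $g_i\sigma$. So $\tau$ meets only finitely many blocks. As $B_1\neq B_n$, this contradicts (\ref{one}).

By Step 3 and the hypothesis, every segment meets only countably many blocks. By (\ref{one}) there is only one block.
\end{proof}

\begin{proposition}\label{sub}
Let $G$ act freely on an $\R$-tree $S$, and let $\pi:S\to X$ be a $1$-Lipschitz map onto a length space whose fibers are the orbits. Let $\mathcal A$ be a $G$-invariant family of simple segments, containing all points and all subsegments of its members. Suppose that $\pi$ preserves the length of each member of $\mathcal A$, and that for every $p\in S$, each rectifiable arc starting at $\pi(p)$ lifts to a member of $\mathcal A$ starting at $p$. Fix $o\in S$ and put
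\[
T=\{p:[o,p]\text{ is a countable union of members of }\mathcal A\},\qquad F=\{g:go\in T\}.
\]
Then $T$ is a closed subtree, $F$ is a free group preserving $T$, and $\pi|_T$ is a metric quotient onto $X$ whose fibers are the $F$-orbits. It is light, an arcwise isometry and a weak submetry, and it is a submetry if $X$ is geodesic.
\end{proposition}

\begin{proof}
Write $p\approx q$ if $[p,q]$ is a countable union of members of $\mathcal A$. Since $[p,r]\subset[p,q]\cup[q,r]$, this is a $G$-invariant equivalence relation with convex classes. The classes are closed, because $q_n\to q$ implies $[p,q]\subset\{q\}\cup\bigcup_n[p,q_n]$. Now $T$ is the class of $o$ and $F$ is its stabilizer. If $p$ and $gp$ lie in $T$ then $g\in F$, so the fibers of $\pi|_T$ are the $F$-orbits. By Theorem \ref{crit}, $F$ is free.

The image of a rectifiable path with distinct endpoints contains an arc with the same endpoints and no greater length, namely a shortest path between them in that compact set. Let $p\in T$ and $y\neq\pi(p)$. Then there are arcs from $\pi(p)$ to $y$ of length arbitrarily close to $d(\pi(p),y)$, and equal to it if $X$ is geodesic. Their lifts in $\mathcal A$ lie in $T$ and have the same lengths. So $\pi|_T$ is a metric quotient and a weak submetry, and a submetry in the geodesic case.

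Parameterize a segment of $T$ by arclength. Its projection to $X$ is $1$-Lipschitz, and has metric speed $1$ almost everywhere on each of countably many intervals covering the domain. So $\pi$ preserves the length of every segment of $T$. Since connected subsets of $T$ are convex, $\pi|_T$ is light. Any path $\gamma:[s,t]\to T$ passes in order through the points of $[\gamma(s),\gamma(t)]$, so $L(\pi\circ\gamma)\geq d(\gamma(s),\gamma(t))$. Applying this to the pieces of a partition gives $L(\pi\circ\gamma)\geq L(\gamma)$. The reverse inequality holds because $\pi$ is $1$-Lipschitz.
\end{proof}

The second construction below extends a group of loops by translations of the underlying space. This device is used in \cite{CHK} to produce transitive actions (see the introduction of \cite{Az}).

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Proposition \ref{sub} with $S=\oX$, $G=\Gamma(X)$, $\pi=\oph$, $o=\ast$, and $\mathcal A$ the family of segments on which $\oph$ is injective. Such a segment is disjoint from its nontrivial translates. The lift of a rectifiable arc is an arc, hence a member of $\mathcal A$. The closed subtree $T$ is complete if $X$ is, and uniqueness of lifts comes from (C3).

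(2) Let $E$ be a real Hilbert space of Hilbert dimension $|X|$. Both $E$ and its unit sphere have cardinality $\mu$. With the maximum metric, $Z=X\times E$ is a length space, complete if $X$ is. Let $S=\overline Z$, and let $\pi$ be the endpoint map followed by the projection to $X$.

For $v\in E$ put $\tau_v(x,w)=(x,w+v)$. Each $\rho$-path $k$ from $\ast$ to a point $\tau_v(\ast)$ defines an isometry $g_k(c)=k\star(\tau_v\circ c)$ of $S$ that covers $\tau_v$. We have $g_kg_{k'}=g_{k\star(\tau_v\circ k')}$ and $g_k^{-1}=g_{\tau_{-v}\circ k^{-1}}$, so these isometries form a group $G$. If $g_k$ fixes a point then $v=0$, and $k$ is constant by (C2). Thus $G$ acts freely. If $\pi(c_1)=\pi(c_2)$, some $\tau_v$ takes the endpoint of $c_1$ to that of $c_2$, and $g_k(c_1)=c_2$ for $k=c_2\star(\tau_v\circ c_1)^{-1}$. Thus the orbits are the fibers of $\pi$.

Let $\mathcal A$ consist of the points of $S$ and the images of all lifts $\gamma$ of paths
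\begin{equation}\label{label}
t\mapsto(c(t),\,w+e^{-t}u),\qquad 0\leq a\leq t\leq b,
\end{equation}
where $c$ is a path in $X$ parameterized by arclength, $w,u\in E$ and $\|u\|=1$. The path (\ref{label}) is injective and has unit speed. So $\gamma$ parameterizes a segment isometrically, and $\pi$ preserves its length. The family $\mathcal A$ is $G$-invariant and closed under taking subsegments. If the image of $\gamma$ shares two points with its translate by $g\in G$, then $g\gamma(t)=\gamma(s\pm t)$ on an interval of values of $t$, for a fixed $s$ and a fixed sign. Comparing the speeds of the projections to $E$ gives $e^{-t}=e^{-(s\pm t)}$. Hence $g$ fixes $\gamma(t)$ and $g=1$. So the members of $\mathcal A$ are simple.

Since $c$ and $w$ are arbitrary in (\ref{label}), every rectifiable path in $X$ lifts, from any point over its initial point, to a monotone parameterization of a member of $\mathcal A$. Proposition \ref{sub} therefore applies, and such a lift lies in $T$ if it starts there.

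It remains to count. A path is determined by its domain and its values at rational times, so $|F|\leq|T|\leq|Z|^{\aleph_0}=\mu$. Given $p\in T$, let $c:[0,b]\to X$ run along an arc from $\pi(p)$ and back at unit speed. For each unit vector $u$, choose $w$ so that (\ref{label}) lifts from $p$. The projections to $E$ show that the resulting $\mu$ segments meet only at $p$. Their other endpoints lie in $Fp$. So the valency at $p$ and the cardinality of $F$ equal $\mu$. As $\mu$ is uncountable, it is also the rank of $F$.
\end{proof}

\begin{remark}\label{explicit}
In (1), $T$ and $F$ consist of the $\rho$-paths and $\rho$-loops starting at $\ast$ that are locally injective at all but countably many parameter values.
\end{remark}

\begin{proof}[Proof of Corollary \ref{sep}]
Here $|X|=\mathfrak c$, so $\mu=\mathfrak c$ in Theorem \ref{main}(2). For any free action on a complete $\R$-tree with metric quotient $X$, the orbit over a wild point is closed, and by Lemma \ref{wild} it has no isolated point. Its cardinality is therefore at least $\mathfrak c$.
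\end{proof}

\section{Short loops and URL-maps}

Let a group $H$ act freely on an $\R$-tree $T$. We recall some standard facts (\cite[Chapter 3]{Ch}). Each $h\neq1$ translates a unique line $\Ax(h)$ by an amount $\|h\|>0$, and we put $\|1\|=0$. Translation length is invariant under conjugation. For $n\neq0$, $\Ax(h^n)=\Ax(h)$ and $\|h^n\|=|n|\,\|h\|$. For $g,h\neq1$:
\begin{enumerate}
\item[(T1)] $d(q,hq)=\|h\|+2d(q,\Ax(h))$. In particular $H$ acts freely on the completion of $T$, which is again an $\R$-tree.
\item[(T2)] If the axes are disjoint, $\|gh\|=\|g\|+\|h\|+2d(\Ax(g),\Ax(h))$.
\item[(T3)] If $g$ and $h$ commute, their axes coincide. If not, $h\Ax(g)\neq\Ax(g)$, and $\Ax(g)\cap\Ax(h)$ is empty or a segment of length less than $\|g\|+\|h\|$.
\end{enumerate}
The second part of (T3) uses freeness. An element preserving a line must translate it. An overlap of length $\|g\|+\|h\|$ gives a point at which $gh$ and $hg$ agree, after inverting $h$ if necessary. By (T3), commutation is an equivalence relation on $H\setminus\{1\}$.

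\begin{lemma}\label{two}
If $a,b\in H$ do not commute, then $\|a^8b^8\|\geq\|a\|+\|b\|$.
\end{lemma}

\begin{proof}
Since $u=a^8b^8$ is conjugate to $b^8a^8$, we may assume $\|a\|\geq\|b\|$. Let $A=\Ax(a)$ and let $\pr$ be the nearest point projection onto $A$. The projection of a line is its intersection with $A$ if this is nonempty, and a point otherwise. The lines $b^{\pm8}A$ are axes of conjugates of $a$ and differ from $A$. So by (T3) the segments $J=\pr(\Ax(b))$ and $P^\pm=\pr(b^{\pm8}A)$ have length less than $2\|a\|$.

Both $P^+$ and $P^-$ meet $J$. Indeed, if $A$ meets $\Ax(b)$ then so does $b^{\pm8}A$. Otherwise $A$ and $b^{\pm8}A$ project to different points of $\Ax(b)$, every segment between them passes through $\Ax(b)$, and $P^\pm=J$. Hence $P^-\cup P^+$ has diameter less than $6\|a\|$, and the segments $\pr(u^{-1}A)=P^-$ and $\pr(uA)=a^8P^+$ are more than $2\|a\|$ apart.

Choose $r,s\in A$ strictly between these segments, with $d(r,s)=2\|a\|$ and $r$ nearer to $P^-$. The points $u^{-1}s,r,s,ur$ are distinct and lie in this order on a segment. Applying powers of $u$, the same holds for any three consecutive terms of the sequence $\dots,u^{-1}s,r,s,ur,us,\dots$. So the whole sequence lies in order on a $u$-invariant line, and $\|u\|=d(r,ur)\geq2\|a\|$.
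\end{proof}

We need a single word that satisfies a similar inequality for \textit{every} value of one variable. Put
\[
\Omega(a,b,z)=a^{16}\left(z^8bz^8b^{-1}\right)^8.
\]

\begin{lemma}\label{word}
Let $H$ be locally free. If $a,b\in H$ do not commute, then $\|\Omega(a,b,z)\|\geq\|a\|+\|z\|$ for all $z\in H$.
\end{lemma}

\begin{proof}
This is clear for $z=1$, so let $z\neq1$. Put $y=bzb^{-1}$ and $v=z^8y^8$, so that $\Omega=(a^2)^8v^8$. If $z$ commutes with $b$, then $v=z^{16}$. If not, then $z$ and $y$ do not commute by (T3), and Lemma \ref{two} applies to them. In both cases $\|v\|\geq\|z\|$. If $v$ does not commute with $a$, Lemma \ref{two} gives $\|\Omega\|\geq2\|a\|+\|v\|$, as required.

Suppose $v$ commutes with $a$. Then $v$ does not commute with $b$, so we are in the case where $z$ and $y$ do not commute. By the theorem of Lyndon and Sch\"utzenberger (\cite{LS}), an equation $z^ky^l=t^m$ with $k,l,m\geq2$ in a free group forces $z$ and $y$ to commute. So $v$ is not a proper power in $H$. The group $\langle a,v\rangle$ is both free and abelian, hence cyclic, and therefore $a=v^m$ with $m\neq0$. Finally,
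\[
\|\Omega\|=|16m+8|\,\|v\|\geq(|m|+1)\|v\|\geq\|a\|+\|z\|.\qedhere
\]
\end{proof}

Call a group \textit{admissible} if it is locally free and its abelian subgroups are cyclic. Free groups are admissible. So is $\Gamma(Y)$ for any length space $Y$: a noncyclic abelian subgroup would have a dense orbit in its axis, so the light map $\oph$ would be constant on that axis.

\begin{definition}
Let $\theta:\Gamma(X)\to H$ be a homomorphism. A point $p\in\oX$ is $\theta$-essential if $\inf\{|g|_p:\theta(g)\neq1\}=0$.
\end{definition}

\begin{proposition}\label{local}
Let an admissible group $H$ act freely on an $\R$-tree, let $\theta:\Gamma(X)\to H$ be a homomorphism, and let $p\in\oX$.
\begin{enumerate}
\item If $p$ is $\theta$-essential, then for every $\delta>0$ there are $g,h$ with $|g|_p,|h|_p<\delta$ whose images under $\theta$ do not commute.
\item There are $\varepsilon,C>0$ such that $\|\theta(g)\|\leq C|g|_p$ whenever $|g|_p<\varepsilon$.
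\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise, for some $\delta$ the elements $\theta(g)$ with $|g|_p<\delta$ generate an infinite cyclic group, which we identify with $\mathbb Z$. Choose $g_n$ inductively so that $a_n=\theta(g_n)>0$ and $m_1\cdots m_{n-1}|g_n|_p<2^{-n}\delta$, where $m_i=3a_i$. Lemma \ref{solve} gives $w_n$ with $w_n=g_nw_{n+1}^{m_n}$ and $|w_n|_p<\delta$. The integers $z_n=\theta(w_n)$ satisfy $z_n=a_n(1+3z_{n+1})$. So they are all nonzero, and $|z_n|\geq2|z_{n+1}|$ for all $n$. This is impossible.

(2) This is trivial unless $p$ is $\theta$-essential. Suppose it fails. For each $n$ there is $g\neq1$ with $|g|_p<256^{-n}$ and $\|\theta(g)\|>2\cdot256^n|g|_p$. Let $j$ be the integer part of $256^{-n}/|g|_p$ and put $g_n=g^j$. Then $|g_n|_p\leq256^{-n}$ and $\|\theta(g_n)\|\geq1$. By (1) and the transitivity of commutation, there is $h_n$ with $|h_n|_p\leq256^{-n}$ such that $\theta(h_n)$ does not commute with $\theta(g_n)$.

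Lemma \ref{solve} applies to $V_n(z)=\Omega(g_n,h_n,z)$, since $m_n=128$ and $\lambda_n\leq32\cdot256^{-n}$. By Lemma \ref{word}, the solutions satisfy $\|\theta(w_n)\|\geq1+\|\theta(w_{n+1})\|$ for all $n$. This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume (1). By Lemma \ref{wild}, $\oph$ is locally injective. So every segment of $\oX$ is a finite union of simple segments, and Theorem \ref{crit} gives (2).

Assume (2). Then $\Gamma(X)$ acts freely on a Cayley tree, with $\|g\|\geq1$ for $g\neq1$. Proposition \ref{local}(2), applied to the identity homomorphism and any $p\in\oX$, gives $|g|_p\geq\min\{\varepsilon,1/C\}$ for $g\neq1$. So (1) holds by Lemma \ref{wild}. Also (3) holds by (C2) and (C3).

Assume (3). By (C3) we may suppose that the quotient map is $\oph$. By uniqueness of lifts, an isometry $g$ of $\oX$ with $\oph g=\oph$ is determined by $g(\ast)$. The given free group and $\Gamma(X)$ consist of such isometries, and both are transitive on the fiber containing $\ast$. So they are equal, and (2) holds.
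\end{proof}

\section{Equivariant Lipschitz maps}

For $h\in H$ and $t\geq\|h\|$ put $D(h,t)=\{q\in T:d(q,hq)\leq t\}$. By (T1) this is the closed $\frac12(t-\|h\|)$-neighborhood of $\Ax(h)$, or all of $T$ if $h=1$.

\begin{lemma}\label{helly}
Let $H$ act freely on a complete $\R$-tree $T$.
\begin{enumerate}
\item $d(q,D(h,t))=\max\{0,\frac12(d(q,hq)-t)\}$.
\item $D(g,s)$ meets $D(h,t)$ if $\|gh\|\leq s+t$.
\item If $g$ and $h$ do not commute, $D(g,t)\cap D(h,t)$ has diameter at most $3t$.
\item A family of closed balls and sets $D(h,t)$, any two of which meet, has a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from (T1) and (T2). If $q,q'$ lie in both sets in (3), then all of $[q,q']$ except end pieces of length at most $t/2$ lies in both axes. By (T3), $d(q,q')\leq t+\|g\|+\|h\|\leq3t$.

In (4), suppose first that there are no balls and that all the elements $h$ involved commute. Then either all the sets equal $T$ or they all contain a common axis. Otherwise, by (3), some finite intersection $K_0$ of members of the family is bounded. Finitely many pairwise intersecting subtrees have a common point, so each finite intersection $K\subset K_0$ is a nonempty closed subtree. Let $q_K$ be its nearest point to a fixed $o\in T$. For $K'\subset K$ we have $d(q_K,q_{K'})=d(o,q_{K'})-d(o,q_K)$, and the numbers $d(o,q_K)$ are bounded. So the net $(q_K)$ is Cauchy, and its limit lies in every $K$.
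\end{proof}

A map $\Phi:\oX\to T$ is $\theta$\textit{-equivariant} if $\Phi(gp)=\theta(g)\Phi(p)$ for all $g$ and $p$.

\begin{proposition}\label{equi}
Let an admissible group $H$ act freely on a complete $\R$-tree $T$, and let $\theta:\Gamma(X)\to H$ be a homomorphism. Then there is a locally Lipschitz $\theta$-equivariant map $\Phi:\oX\to T$. Any two continuous $\theta$-equivariant maps agree at every $\theta$-essential point.
\end{proposition}

\begin{proof}
We begin with the last statement. Let $p$ be $\theta$-essential and $t>0$. The values of both maps at $p$ lie in $D(\theta(g),t)$ once $|g|_p$ is small enough. By Proposition \ref{local}(1) and Lemma \ref{helly}(3) they are within $3t$ of each other, so they are equal.

\textit{Step 1. A locally bounded multivalued map.} For $x\in X$ choose $p_x\in\oph^{-1}(x)$, and let $\varepsilon_x,C_x$ be given by Proposition \ref{local}(2). The sets $D(\theta(g),C_x|g|_{p_x})$ with $|g|_{p_x}<\varepsilon_x/2$ meet pairwise by Lemma \ref{helly}(2), so they have a common point $q_x$. Put $r_x=\varepsilon_x/8$. By paracompactness, $X$ has a locally finite open cover $\{O_x\}_{x\in X}$ with $O_x\subset B(x,r_x)$. For $p\in\oX$ let
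\[
Q(p)=\{\theta(g)q_x:\ x\in X,\ g\in\Gamma(X),\ \oph(p)\in O_x,\ d(p,gp_x)<r_x\}.
\]
This set is nonempty because $\oph$ is a weak submetry, and $Q(gp)=\theta(g)Q(p)$. For $N\subset\oX$ let $Q(N)=\bigcup_{p\in N}Q(p)$.

Given $p$, take $\delta>0$ so small that $\oph(B(p,\delta))$ meets only finitely many $O_x$, and $\delta\leq r_x$ for each of them. If $(x,g)$ and $(x,g')$ both contribute to $Q(B(p,\delta))$, then $|g^{-1}g'|_{p_x}<4r_x=\varepsilon_x/2$. So $d(\theta(g)q_x,\theta(g')q_x)\leq C_x\varepsilon_x$. Hence $Q(B(p,\delta))$ is bounded.

\textit{Step 2. A change of metric.} Call $r\in(0,1]$ \textit{good} for $p$ if
\begin{enumerate}
\item[(a)] $Q(B(p,r))$ has diameter at most $1/r$, and
\item[(b)] $\|\theta(g)\|\leq|g|_{p'}/r$ whenever $p',gp'\in B(p,r)$.
\end{enumerate}
All small $r$ satisfy (a), by Step 1. For (b), take $\varepsilon,C$ from Proposition \ref{local}(2) at $p$, and let $r\leq\min\{\varepsilon/6,1/(3C)\}$. If $g\neq1$ then $0<|g|_{p'}<2r$, so there is an integer $j$ with $2r\leq j|g|_{p'}<4r$. Then $|g^j|_p<6r$, and $j\|\theta(g)\|\leq6Cr\leq3Cj|g|_{p'}$. This gives (b).

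Let $R(p)>0$ be the supremum of the good numbers. It is itself good, since the balls are open. If $r$ is good for $p$, then $r-d(p,p')$ is good for $p'$ when it is positive. So $R$ is $1$-Lipschitz, and it is $\Gamma(X)$-invariant. Define an invariant metric on $\oX$ by
\[
d'(p,p')=\int_{[p,p']}14R^{-2}\,ds.
\]
On the closed ball of radius $R(p)/2$ about $p$ we have $R(p)/2\leq R\leq3R(p)/2$, and hence
\begin{equation}\label{compare}
6R(p)^{-2}d\leq d'\leq56R(p)^{-2}d.
\end{equation}
We claim that
\begin{equation}\label{global}
\|\theta(g)\|\leq d'(p,gp)\quad\text{for all }p\in\oX,\ g\in\Gamma(X).
\end{equation}
If $|g|_p\leq R(p)/2$, this follows from (b), (\ref{compare}) and $R\leq1$. Otherwise divide $[p,gp]$ by points $p=p_0,\dots,p_n=gp$, $n\geq2$, with $d(p_i,p_{i+1})\leq R(p_i)/2$ and equality for $i\leq n-2$. This is possible because $R$ has a positive minimum on the segment. Choose $q_i\in Q(p_i)$ with $q_n=\theta(g)q_0$. By (a), the inequality $R(p_{n-1})\geq R(p_{n-2})/2$, and (\ref{compare}),
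\[
\|\theta(g)\|\leq d(q_0,q_n)\leq\sum_{i=0}^{n-1}\frac1{R(p_i)}\leq\sum_{i=0}^{n-2}\frac3{R(p_i)}\leq\sum_{i=0}^{n-2}d'(p_i,p_{i+1})\leq d'(p,gp).
\]

\textit{Step 3. Extension orbit by orbit.} By Zorn's Lemma there is a maximal $\theta$-equivariant map $\Phi:M\to T$ that is defined on an invariant, possibly empty, set $M\subset\oX$ and is $1$-Lipschitz for $d'$. Suppose $p\notin M$. Consider the closed balls of radius $d'(p,z)$ about $\Phi(z)$ for $z\in M$, and the sets $D_g=D(\theta(g),d'(p,gp))$ for $g\in\Gamma(X)$. The latter are defined by (\ref{global}).

Two of the balls meet by the triangle inequality. The sets $D_g$ and $D_h$ meet by Lemma \ref{helly}(2), since
\[
\|\theta(gh)\|\leq d'(p,ghp)\leq d'(p,gp)+d'(p,hp).
\]
The ball about $\Phi(z)$ meets $D_g$ by Lemma \ref{helly}(1), since
\[
d(\Phi(z),\theta(g)\Phi(z))\leq d'(z,gz)\leq d'(p,gp)+2d'(p,z).
\]
By Lemma \ref{helly}(4) all these sets share a point $q$. Setting $\Phi(gp)=\theta(g)q$ gives an equivariant $1$-Lipschitz extension, contrary to maximality. So $M=\oX$, and $\Phi$ is locally Lipschitz for $d$ by (\ref{compare}).
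\end{proof}

When $Y$ is complete, the next statement is a special case of Proposition \ref{equi}.

\begin{proposition}\label{inside}
For every homomorphism $\theta:\Gamma(X)\to\Gamma(Y)$ there is a locally Lipschitz $\theta$-equivariant map $\Psi:\oX\to\oY$.
\end{proposition}

\begin{proof}
Let $T$ be the completion of $\oY$ and let $\Phi:\oX\to T$ be given by Proposition \ref{equi}. Note that
\begin{equation}\label{ray}
[q,s]\setminus\{q\}\subset\oY\quad\text{for }q\in T,\ s\in\oY.
\end{equation}

We first show that $e=\Phi(p)$ lies in $\oY$ if $p$ is $\theta$-essential. Suppose not. Extend $\oph$ to a map from $T$ to the completion of $Y$, and put $y=\oph(e)$. Then $y\notin Y$. Otherwise the projection of $[\ast,e]$ would be a rectifiable path in $Y$, whose lift to $\oY$ would follow $[\ast,e]$ by uniqueness and so end at $e$.

Give $\oY$ a new metric by integrating the continuous invariant function $1+1/d(\oph(\cdot),y)$ along segments. The result is an $\R$-tree on which $\Gamma(Y)$ acts freely. Let $T'$ be its completion, and let $\Phi':\oX\to T'$ be given by Proposition \ref{equi}. The identity of $\oY$ extends to an equivariant $1$-Lipschitz map $j:T'\to T$, and $j\Phi'(p)=e$ by the last statement of that proposition. So some sequence in $\oY$ is Cauchy in the new metric and tends to $e$ in $T$. But $\log d(\oph(\cdot),y)$ is $1$-Lipschitz in the new metric and tends to $-\infty$ along this sequence, a contradiction.

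We now move the remaining values of $\Phi$ into $\oY$. The points that are not $\theta$-essential form an invariant set $\oph^{-1}(U)$. Given such a point $p$, choose $r>0$ so that $\theta(g)=1$ whenever $|g|_p<2r$. Then $B(\oph(p),r)\subset U$. Assigning the value $\theta(g)\ast$ to the points of $B(gp,r)$ gives a well-defined, locally constant, equivariant map $\oph^{-1}(B(\oph(p),r))\to\oY$. By Stone's Theorem (\cite[4.4.1]{En}), the cover of $U$ by these balls has an open refinement that is both locally finite and $\sigma$-discrete. So $U=\bigcup_{n\geq1}U_n$, where each $U_n$ is a disjoint union of open subsets of such balls, and each point lies in only finitely many $U_n$. Hence there are locally constant equivariant maps $s_n:\oph^{-1}(U_n)\to\oY$. Put
\[
t_n(p)=2^{-n}\min\{1,d(\oph(p),X\setminus U_n)\},
\]
where the distance to the empty set is infinite.

Let $m(q,s,t)$ be the point of $[q,s]$ at distance $\min\{t,d(q,s)\}$ from $q$. In an $\R$-tree,
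\begin{equation}\label{move}
d(m(q,s,t),m(q',s,t'))\leq d(q,q')+|t-t'|.
\end{equation}
Put $\Phi_0=\Phi$. Let $\Phi_n=m(\Phi_{n-1},s_n,t_n)$ on $\oph^{-1}(U_n)$, and $\Phi_n=\Phi_{n-1}$ elsewhere. These maps are equivariant, and
\[
d(\Phi_n(p),\Phi_n(p'))\leq d(\Phi_{n-1}(p),\Phi_{n-1}(p'))+2^{-n}d(p,p').
\]
Indeed, if $[p,p']\subset\oph^{-1}(U_n)$, then $s_n(p)=s_n(p')$ and (\ref{move}) applies. Otherwise $t_n$ vanishes somewhere on $[p,p']$, and $t_n(p)+t_n(p')\leq2^{-n}d(p,p')$.

For each $p$ the sequence $\Phi_n(p)$ is eventually constant. Its limit $\Psi$ is equivariant and locally Lipschitz. If $p$ is $\theta$-essential, then $\Psi(p)=\Phi(p)\in\oY$. If not, then $t_n(p)>0$ for some $n$, and by (\ref{ray}) the point $\Phi_n(p)$ and all later terms lie in $\oY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Take $\Psi$ from Proposition \ref{inside}. It maps orbits into orbits, so there is $f:X\to Y$ with $f\oph=\oph\Psi$. Suppose $\Psi$ is $K$-Lipschitz on $B(p,3r)$. As $\oph$ is a weak submetry, any $x,x'\in B(\oph(p),r)$ have preimages in $B(p,3r)$ whose distance is arbitrarily close to $d(x,x')$. So $f$ is $K$-Lipschitz on $B(\oph(p),r)$.

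Put $k=\Psi(\ast)$. For $g\in\Gamma(X)$, the map $\Psi$ carries the lift of $g$ starting at $\ast$ to the lift of $f\circ g$ starting at $k$. Comparing endpoints by (C3) gives $\theta(g)\star k=k\star[f\circ g]$, which is (\ref{induced}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
(1) Let $\theta$ be an isomorphism. Let $\Psi,f$ and $\Psi',f'$ be the maps constructed above for $\theta$ and $\theta^{-1}$. Then $\Psi'\Psi$ commutes with $\Gamma(X)$. Let $\overline h(p,t)$ be the point dividing $[p,\Psi'\Psi(p)]$ in the ratio $t:(1-t)$. This map is locally Lipschitz and equivariant. Since $\oph$ is open, it descends to a homotopy $h$ from the identity to $f'f$. If $\overline c$ is a lift of a Lipschitz path $c$, then $h(c(s),t)=\oph(\overline h(\overline c(s),t))$, so $h$ is thin. The same argument applies to $ff'$.

Let $\oph(p)$ be wild. By Lemma \ref{wild}, there are $g\neq1$ with $|g|_p$ arbitrarily small. Then $\theta(g)\neq1$, and $|\theta(g)|_{\Psi(p)}$ is small by continuity. So $f(X^w)\subset Y^w$. Moreover $p$ is essential for the identity homomorphism. Comparing $\Psi'\Psi$ with the identity map by Proposition \ref{equi} gives $\Psi'\Psi(p)=p$. By symmetry, $f$ and $f'$ restrict to mutually inverse maps between $X^w$ and $Y^w$.

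Conversely, let $f,f'$ be given, and let $h$ be a thin homotopy from the identity to $f'f$. Let $g$ be a $\rho$-loop at any point $x$, and put $k=[h(x,\cdot)]$. The boundary loop of the rectangle $(s,t)\mapsto h(g(s),t)$ is rectifiable and factors through an $\R$-tree, so it is null-homotopic in its image. Hence $g=k\star[f'f\circ g]\star k^{-1}$. Thus $f'f$, and likewise $ff'$, induces an isomorphism of groups of $\rho$-loops at every basepoint. The homomorphism induced by $f'$ at $f(\ast)$ is then both surjective and injective. So $\Gamma(X)\cong\Gamma(Y)$.

(2) This is immediate from (1).

(3) For a locally bi-Lipschitz homeomorphism $f$ of $X$, formula (\ref{induced}) defines an automorphism whose outer class does not depend on $k$. This gives a homomorphism to $\Out(\Gamma(X))$, which is onto by the proof of (1). If $f$ is in its kernel, choose $k$ so that (\ref{induced}) is the identity. Then $c\mapsto k\star[f\circ c]$ is a locally Lipschitz self-map of $\oX$ that covers $f$ and commutes with $\Gamma(X)$. Every point of $\oX$ is essential for the identity homomorphism. By Proposition \ref{equi} this self-map is the identity, and so is $f$.
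\end{proof}

\section{Manifolds and the Hawaiian earring}

Manifolds here are connected and without boundary. Berestovski\u\i\ and Plaut ask (\cite[Remark 46]{BP}) whether the subgroup $\tilde\Gamma(M)\subset\Gamma(M)$ of piecewise continuously differentiable $\rho$-loops is free.

\begin{corollary}\label{smooth}
For every Riemannian manifold $M$, the group $\tilde\Gamma(M)$ is free, and so is its subgroup of broken geodesic loops.
\end{corollary}

\begin{proof}
A piecewise $C^1$ path of unit speed is locally injective away from its finitely many corners. By Remark \ref{explicit}, both groups are subgroups of the free group in Theorem \ref{main}(1).
\end{proof}

\begin{corollary}
Let $M$ and $N$ be Riemannian manifolds of dimension at least $2$, with $\dim M\neq4$. Then $\Gamma(M)\cong\Gamma(N)$ if and only if $M$ and $N$ are homeomorphic. There are homeomorphic Riemannian $4$-manifolds $M,N$ with $\Gamma(M)\not\cong\Gamma(N)$.
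\end{corollary}

\begin{proof}
By Sullivan's theorem (\cite{Su}, \cite{TV}), homeomorphic Lipschitz manifolds of dimension other than $4$ are locally bi-Lipschitz homeomorphic. By \cite{DS}, there are homeomorphic closed smooth $4$-manifolds that are not quasiconformally equivalent, hence not bi-Lipschitz homeomorphic. Now apply Theorem \ref{iso}(2).
\end{proof}

For a sequence $s=(s_i)$ of positive numbers decreasing to $0$, let $\mathbb H_s$ be the Hawaiian earring with the length metric in which the $i$th circle has length $s_i$. Each of the groups $\Gamma(\mathbb H_s)$ embeds in each of the others (\cite[Theorem 11]{BP}). Their isomorphism types nevertheless detect the rate of decay of $s$.

\begin{corollary}
$\Gamma(\mathbb H_s)\cong\Gamma(\mathbb H_t)$ if and only if the ratios $s_i/t_i$ are bounded away from $0$ and $\infty$.
\end{corollary}

\begin{proof}
If the ratios are so bounded, the two spaces are bi-Lipschitz homeomorphic. Conversely, suppose the groups are isomorphic. By compactness and the proof of Theorem \ref{iso}(1), there is a $K$-Lipschitz homotopy equivalence $f:\mathbb H_t\to\mathbb H_s$ preserving the unique wild point $\ast$. Fix $n$, let $r$ collapse all but the first $n$ circles of $\mathbb H_s$, and let $m$ be the number of indices $j$ with $Kt_j\geq s_n$. The map $rf$ takes the circles of index greater than $m$ into $B(\ast,s_n/2)$, which deformation retracts to $\ast$ in the wedge of $n$ circles. So up to homotopy $rf$ factors through a wedge of $m$ circles. It is surjective on $\pi_1$, so $m\geq n$, that is, $s_n\leq Kt_n$. The opposite bound follows by symmetry.
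\end{proof}

\end{document}
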